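\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fw}{\text{\upshape{fw}}}

\title{A Short Proof of the Face-width Bound for Pfaffian Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A brace is a 2-extendable bipartite graph. Ye and Zhang [Electron. J. Combin. 21 (2014) \#P4.37] deduced from the structure theorem for Pfaffian braces that such a graph has face-width at most 3 whenever it is embedded on a surface other than the sphere. We give a shorter deduction. Their analysis of four contractible curves and the discs they bound is replaced by one curve that a cycle of the graph crosses exactly once. The method also shows that, on orientable surfaces of positive genus, the Heawood graph is the only Pfaffian brace that attains face-width 3.
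\end{abstract}

\section{Introduction}

All graphs are finite and simple. A cycle $C$ of a graph $G$ is {\em central} if $G-V(C)$ has a perfect matching. We call $G$ {\em Pfaffian} if its edges can be oriented so that, in traversing any even central cycle, one meets an odd number of forward edges. Such an orientation reduces the counting of perfect matchings to the evaluation of a determinant, and Kasteleyn \cite{K} proved that planar graphs always have one. See Thomas \cite{RT} for a survey.

A {\em brace} is a connected bipartite graph on at least six vertices that has a perfect matching and in which any two disjoint edges extend to a perfect matching. Braces are 3-connected, and the two colour classes $A,B$ of a brace satisfy
\begin{equation}\label{eq:hall}
|N(Y)|\ge |Y|+2 \quad\text{or}\quad N(Y)=B
\qquad\text{for every non-empty } Y\subseteq A,
\end{equation}
where $N(Y)$ is the set of neighbours of $Y$ (see \cite[3.1 and 3.2]{RST}). The structure of Pfaffian braces was determined by Robertson, Seymour and Thomas \cite{RST} and by McCuaig \cite{WM}.

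Surfaces are closed and connected, and {\em positive genus} means that the surface, orientable or not, is not the sphere. The {\em face-width} $\fw(G,\Pi)$ of an embedding $\Pi$ on such a surface is the least number of points in which a non-contractible simple closed curve meets $G$. For planar graphs it is at most 2, by a theorem of Robertson and Vitray \cite{RV} and Thomassen \cite{T}. Ye and Zhang \cite{YZ} proved that for Pfaffian braces it is at most 3, and that the Heawood graph attains this value on the torus.

In Section 2 we give a short proof of their theorem. As in \cite{YZ}, the structure theorem, which does not concern surfaces of positive genus, leaves three cases: planar graphs, the Heawood graph, and graphs with a certain cut of four vertices. The main work in \cite{YZ} lies in the last case. There it is shown that any two vertices of the cut share a face, and this gives four closed curves. The curves are assumed contractible, the possible contents of the discs they bound are examined, and the discs are finally assembled into a sphere. We keep from \cite{YZ} the idea of joining vertices of the cut through faces, and dispense with the discs. One curve suffices, because a path through the fourth vertex of the cut joins its two sides. We prove the two standard facts on embeddings that we need, so no result of \cite{YZ} is assumed.

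In Section 3 we use the same argument to lower the bound to 2 on orientable surfaces, for all Pfaffian braces but the Heawood graph.

\section{Face-width of Pfaffian braces on surfaces}

Throughout, $\Pi$ is an embedding of $G$ on a surface $\Sigma$ of positive genus. We say that a face contains the vertices and edges of its boundary. A simple closed curve that is crossed exactly once by another closed curve does not separate $\Sigma$, and so it is not contractible. We use this familiar fact in the following form.

\medskip
\noindent$(*)$ {\sl Let $\ell$ be a simple closed curve that meets $G$ only in vertices. Suppose that two edges $vp$ and $vq$ leave a vertex $v\in\ell$ on opposite sides of $\ell$, and that some path of $G$ from $p$ to $q$ avoids $\ell$. Then $\ell$ is non-contractible.}
\medskip

The first two lemmas are well known, and their proofs are the usual ones (see \cite[Section 5.5]{MT}).

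\begin{lem}\label{lem:faces}
Let $G$ be 3-connected and let $\fw(G,\Pi)\ge 3$. Then every face is a disc bounded by a cycle. If two distinct faces both contain distinct vertices $u$ and $v$, then $uv$ is an edge of both faces.
\end{lem}

\begin{proof}
The faces are open discs, since $G$ is connected and meets every non-contractible curve. If a face had two corners at a vertex $v$, an arc joining them through the face would form a closed curve meeting $G$ only in $v$, with edges at $v$ on both sides. As $G-v$ is connected, $(*)$ would give $\fw(G,\Pi)\le1$. So faces are bounded by cycles.

Now join $u$ to $v$ through each of the two given faces, obtaining a closed curve. Since $G-\{u,v\}$ is connected and $\fw(G,\Pi)\ge3$, it follows from $(*)$ that on one side of this curve the only edge at $u$ is $uv$. This edge lies on both faces.
\end{proof}

In particular, two distinct faces meet in at most a vertex or an edge. Indeed, with three common vertices they would be bounded by the same triangle, whose vertices would then have degree two.

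\begin{lem}[\cite{RV,T}]\label{lem:planar}
If $G$ is 3-connected and planar, then $\fw(G,\Pi)\le 2$.
\end{lem}

\begin{proof}
Suppose not, and let $C$ bound a face of $\Pi$. By Lemma~\ref{lem:faces}, $C$ has no chord. List the edges leaving $C$ in their cyclic order around the face. Two consecutive ones lie on another face, whose boundary minus $V(C)$ is a path containing their outer ends. Hence $G-V(C)$ is connected, and by the Jordan curve theorem $C$ bounds a face in a fixed plane drawing of $G$. The facial cycles of $\Pi$ are distinct and cover every edge twice, so they account for all faces of that drawing. Thus $\Sigma$ has Euler characteristic 2, a contradiction.
\end{proof}

The Heawood graph is the incidence graph of the Fano plane. It is 3-connected and has 14 vertices, 21 edges and girth six.

\begin{lem}\label{lem:heawood}
If $G$ is the Heawood graph, then $\fw(G,\Pi)\le 3$.
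\end{lem}

\begin{proof}
We may assume $\fw(G,\Pi)\ge3$. There are at most $42/6=7$ faces, and by Lemma~\ref{lem:faces} each shares an edge with at least six others. So the dual graph is $K_7$. Over $\mathrm{GF}(2)$, the triangles of $K_7$ span its cycle space, of dimension 15, while the edge-cuts of $G$ form a space of dimension 13. Hence some dual triangle crosses three edges that do not form an edge-cut of $G$. This triangle is a non-separating curve meeting $G$ in three points.
\end{proof}

Our aim is the same bound for every Pfaffian brace.

\begin{thm}[Ye and Zhang \cite{YZ}]\label{thm:main}
If a Pfaffian brace is embedded on a surface of positive genus, then the embedding has face-width at most 3.
\end{thm}

Let $C$ be a central 4-cycle of a graph $G_1\cup G_2\cup G_3$, where any two of the $G_i$ intersect exactly in $C$ and each $G_i$ has a vertex outside $C$. Deleting any subset of $E(C)$ from this union gives a {\em tri-sum} of $G_1$, $G_2$ and $G_3$.

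\begin{thm}[\cite{WM,RST}; see {\cite[Theorem 4.2]{RT}}]\label{thm:structure}
Every Pfaffian brace other than the Heawood graph is planar or is built from planar braces by a sequence of tri-sums.
\end{thm}

The next lemma is the heart of the proof. Its statement is essentially the tri-cut theorem of \cite{YZ}; the simplification is in the argument.

\begin{lem}\label{lem:cut}
Let $G$ be 3-connected, and let $W$ be a set of four vertices. Suppose that $G-W$ has distinct components $H_1,H_2,H_3$, each containing a neighbour of every vertex of $W$. Then $\fw(G,\Pi)\le 3$.
\end{lem}

\begin{proof}
We may assume $\fw(G,\Pi)\ge3$. Fix $v\in W$ and, for each $i$, an edge $e_i$ from $v$ to $H_i$. These edges divide the faces around $v$ into three sectors $S_1,S_2,S_3$, in the cyclic order
\[
e_1,\ S_3,\ e_2,\ S_1,\ e_3,\ S_2 .
\]

(1) {\sl No vertex $w\in W\setminus\{v\}$ lies on faces from two different sectors.}
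\medskip

Otherwise $vw$ is an edge of both faces, by Lemma~\ref{lem:faces}. But the only edges at $v$ that border two sectors are $e_1,e_2,e_3$, and these end outside $W$. So (1) holds.

Let $\{i,j,k\}=\{1,2,3\}$. The boundaries of the faces in $S_k$, with $v$ deleted, form a walk from $H_i$ to $H_j$, and this walk must meet $W$. So some face $f_k\in S_k$ contains a vertex $w_k\in W\setminus\{v\}$. By (1) we have $W=\{v,w_1,w_2,w_3\}$, and no face at $v$ contains two of the $w_k$. Since $v$ was arbitrary, we obtain the following.

\medskip
(2) {\sl Any two vertices of $W$ lie on a common face, and no three do.}
\medskip

Let $g$ be a face containing $w_1$ and $w_2$. By (2), the faces $f_1,g,f_2$ are distinct. Draw a simple closed curve $\ell$ from $v$ through $f_1$ to $w_1$, through $g$ to $w_2$, and through $f_2$ back to $v$. It meets $G$ only in $v,w_1,w_2$. At $v$ it passes from $S_2$ to $S_1$, so $e_1$ and $e_3$ leave on opposite sides. Their outer ends are joined by a path with all its vertices in $V(H_1)\cup\{w_3\}\cup V(H_3)$, and this path avoids $\ell$. By $(*)$, $\ell$ is non-contractible.
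\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Let $G$ be a Pfaffian brace with colour classes $A$ and $B$. By Lemmas~\ref{lem:planar} and~\ref{lem:heawood} and Theorem~\ref{thm:structure}, we may assume that $G$ is a tri-sum along a 4-cycle with vertex set $W$. Then $G-W$ has at least three components, each with a perfect matching. Since $|A|=|B|$, it follows that $|A\cap W|=|B\cap W|=2$.

Let $H$ be one of these components, and put $Y=A\cap V(H)$. Then $N(Y)$ is contained in $B\cap(V(H)\cup W)$, which is a proper subset of $B$ of size $|Y|+2$. By \eqref{eq:hall} the two sets are equal, so both vertices of $B\cap W$ have neighbours in $H$. By symmetry, so do both vertices of $A\cap W$. Hence Lemma~\ref{lem:cut} applies. \qed

\section{Pfaffian braces on orientable surfaces}

This section is not needed for Theorem~\ref{thm:main}. It rests on the observation that the proof of Lemma~\ref{lem:cut} assumes only $\fw(G,\Pi)\ge3$.

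\begin{thm}\label{thm:orientable}
If a Pfaffian brace other than the Heawood graph is embedded on an orientable surface of positive genus, then the embedding has face-width at most 2.
\end{thm}

\begin{proof}
Suppose that $\fw(G,\Pi)\ge3$, and orient $\Sigma$. By Lemma~\ref{lem:planar}, $G$ is not planar. The proof of Theorem~\ref{thm:main} therefore provides $W,H_1,H_2,H_3$ as in Lemma~\ref{lem:cut}, and we keep the notation used to prove that lemma.

For $v\in W$, concatenate the boundaries of the faces at $v$, with $v$ deleted, in clockwise order. By Lemma~\ref{lem:faces} this gives a directed cycle $L_v$. The vertices $w_1,w_2,w_3$ alternate on $L_v$ with the outer ends of $e_1,e_2,e_3$. So $L_v-W$ consists of three paths, one in each $H_i$. Call $v$ {\em positive} if $L_v$ visits $H_1,H_2,H_3$ in this cyclic order, and {\em negative} otherwise.

Take distinct $v,w\in W$. By (2) and Lemma~\ref{lem:faces}, the faces containing both are either one face, when $v$ and $w$ are non-adjacent, or the two faces on the edge $vw$. In both cases they form a disc whose boundary, read clockwise, is a cycle $vPwQv$. Here $P$ and $Q$ are non-empty paths, and they avoid $W$ by (2). Now $L_v$ contains the segment $PwQ$, while $L_w$ contains the segment $QvP$. Thus $P\subseteq H_i$ and $Q\subseteq H_j$ for some $i\ne j$, and $L_v$ passes directly from $H_i$ to $H_j$ while $L_w$ passes directly from $H_j$ to $H_i$. Hence $v$ and $w$ have opposite signs. This cannot hold for all pairs of vertices of $W$.
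\end{proof}

\begin{rem}
The bound in Theorem~\ref{thm:orientable} is attained by the cube on the torus \cite{YZ}. The bound in Lemma~\ref{lem:cut} is attained on the projective plane: embed $K_4$ with three quadrilateral faces, and put in each face a new vertex adjacent to its four corners. The resulting triangulation has face-width 3. So a 4-cut as in Lemma~\ref{lem:cut} is not by itself enough to extend Theorem~\ref{thm:orientable} to non-orientable surfaces.
\end{rem}

\begin{thebibliography}{00}

\bibitem{K} P.W. Kasteleyn, Graph theory and crystal physics, in: {\em Graph Theory and Theoretical Physics} (F. Harary, ed.), Academic Press, New York, 1967, pp. 43--110.

\bibitem{WM} W. McCuaig, P\'olya's permanent problem, Electron. J. Combin. 11 (2004) \#R79.

\bibitem{MT} B. Mohar and C. Thomassen, {\em Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{RST} N. Robertson, P.D. Seymour and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, Ann. Math. 150 (1999) 929--975.

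\bibitem{RV} N. Robertson and R.P. Vitray, Representativity of surface embeddings, in: {\em Paths, Flows, and VLSI-Layout} (B. Korte, L. Lov\'asz, H.J. Pr\"omel and A. Schrijver, eds.), Springer-Verlag, Berlin, 1990, pp. 293--328.

\bibitem{RT} R. Thomas, A survey of Pfaffian orientations of graphs, in: {\em Proceedings of the International Congress of Mathematicians}, Vol. 3, Madrid, 2006, pp. 963--984.

\bibitem{T} C. Thomassen, Embeddings of graphs with no short noncontractible cycles, J. Combin. Theory Ser. B 48 (1990) 155--177.

\bibitem{YZ} D. Ye and H. Zhang, Face-width of Pfaffian braces and polyhex graphs on surfaces, Electron. J. Combin. 21(4) (2014) \#P4.37; arXiv:0908.1506.

\end{thebibliography}
\end{document}
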